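\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\gl}{\mf{gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\DT}{\mathcal{D}T}
\newcommand{\lam}{\lambda}
\newcommand{\reach}{\rightsquigarrow}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\def\leq{\leqslant}
\def\geq{\geqslant}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title[Weight representations: a short proof]{A short proof of the
Arakawa-Futorny-Ramirez classification of weight representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

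\begin{document}

\begin{abstract}
Arakawa, Futorny and Ramirez classified the simple Gelfand-Tsetlin modules over
Zhu's algebra of an admissible affine vertex algebra $V_k(\mf{sl}_3)$, as well as
the generic and the induced ones in the principal nilpotent orbit for
$\mf{sl}_n$. We give a short proof of these results, including the explicit bases,
without using any earlier classification of weight modules. Completeness of the
lists follows from the Artin-Rees lemma, and all singular $\mf{sl}_3$-modules are
found at once by counting inversions of tableaux.
\end{abstract}

\maketitle

\section{Introduction}
Let $\g=\mf{sl}_n$ and let $V_k(\g)$ be its simple affine vertex algebra of level
$k$. Throughout, the level is admissible in the sense of Kac and Wakimoto
\cite{KW89}:
\[
 \kappa:=k+n=p/q,\qquad p\geq n,\quad q\geq 1,\quad (p,q)=1 .
\]
Zhu's algebra of $V_k(\g)$ is a quotient $U(\g)/I_k$. Passing to the top conformal
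weight space identifies the simple positive energy $V_k(\g)$-modules with the
simple $\g$-modules killed by $I_k$ \cite{Zhu96}. Such $\g$-modules are called
\emph{admissible}.

Arakawa \cite{Ara16} found the admissible highest weight modules. Starting from
his theorem, Arakawa, Futorny and Ramirez \cite{AFR17} classified, with explicit
tableaux realizations, the following simple admissible modules:

\smallskip
\noindent - the generic Gelfand-Tsetlin $\mf{sl}_n$-modules in the principal
nilpotent orbit (Theorem \ref{Th:generic} below);

\noindent - all Gelfand-Tsetlin $\mf{sl}_3$-modules (Theorems \ref{Th:min} and
\ref{Th:prin}), and hence all weight $\mf{sl}_3$-modules with finite dimensional
weight spaces (Corollary \ref{Co:finite});

\noindent - the $\mf{sl}_n$-modules in the principal orbit induced from
$\mf{sl}_2$ or $\mf{sl}_3$ (Theorem \ref{Th:induced}).
\smallskip

\noindent This paper gives a new proof of all three classifications. A few details
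of the original statements need adjusting; see Remarks \ref{Rem:lists} and
\ref{Rem:order}.

The original proof rests on the block by block classification of all simple
Gelfand-Tsetlin $\mf{sl}_3$-modules \cite{FGR18}. It also uses twisted
localization, an embedding into a localized Weyl algebra, and semi-infinite
cohomology. Other routes have appeared since. Completeness of the $1$-singular
tableaux modules is proved in \cite{FGR17} from multiplicity bounds and the
Drinfeld generators of the Yangian. All simple Gelfand-Tsetlin modules are
classified in \cite{KTWWY,Web19,SW20} through an equivalence with modules over
KLRW algebras. Admissible modules with finite multiplicities are treated in
\cite{KR19} by means of Mathieu's coherent families, and $\mf{sl}_2$-induced ones
in \cite{FHK21}. The recent classification of all simple weight
$\mf{sl}_3$-modules \cite{GHN26} takes the Gelfand-Tsetlin case from
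\cite{FGR18}.

We need none of these tools. The inputs are Arakawa's theorem, the generic
Gelfand-Tsetlin formulas, and classical facts on enveloping algebras. The proof
has three steps. First, a simple module with an admissible central character is
automatically admissible in the principal case, and in the minimal case for
$\mf{sl}_3$ it is admissible exactly when one explicit polynomial kills it.
Second, the Artin-Rees lemma places each simple module in a tableaux module
(Theorem \ref{Th:complete}). Third, one count of inversions decomposes all the
singular tableaux modules in question (Proposition \ref{Pro:classes}).

Several ingredients are borrowed. Derivative tableaux come from \cite{FGR16}. Their
interpretation as distributions, and the action on invariant functions, come from
\cite{Vis17,EMV20,Har20,MV18}. Reading subquotients from a preorder on tableaux is
the method of \cite{FGR15,GR16,FGR18}. Removing unwanted shifts from an operator by
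multiplying it on both sides is a standard device for Galois orders
\cite{FO14}, \cite[\S2]{Web19}. In the cases needed here the conclusion of
Theorem \ref{Th:complete} is known \cite{DFO94,FGR17}, and \cite{SW20} contains a
closely related general result; only its direct proof is offered as new.

\section{Weight modules and admissible representations}
\subsection{Notation}\label{ss:notation}
For $x,y\in\C$ we write $x\equiv y$, $x\geq y$, $x>y$ if $x-y$ lies in $\Z$,
$\Z_{\geq0}$, $\Z_{>0}$, respectively. In the first case $x$ and $y$ are
\emph{congruent}.

We extend $\g$-modules to $U=U(\gl_n)$ by letting the identity matrix act by a
fixed scalar. For a row $a\in\C^n$, let $M(a)$ and $L(a)$ be the Verma module and
the simple module with highest weight $(a_1,a_2+1,\dots,a_n+n-1)$. Let $\chi_a$ be
their central character, and $U_a=U/U\ker\chi_a$. Every simple module is a
$U_a$-module for some $a$, unique up to order, which we call its \emph{top row}.
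Changing the fixed scalar adds a constant to all entries and affects nothing below.
A row is \emph{regular dominant} if $a_i\leq a_j$ for no $i<j$, and \emph{strongly
generic} if no two entries are congruent.

A simple module is \emph{in the nilpotent orbit} $\mathbb{O}$ if its annihilator in
$U(\g)$ has associated variety $\overline{\mathbb{O}}$. A simple weight module is
\emph{cuspidal} if it is not a quotient of a module induced from a simple module
over the Levi factor of a proper parabolic subalgebra containing the diagonal
matrices.

We use the following classical facts.
\begin{enumerate}
\item[(F1)] Every primitive ideal is $\Ann L(a)$ for some $a$ \cite{Duf77}.
\item[(F2)] For regular dominant $a$, the map $I\mapsto IM(a)$ is an order
isomorphism from the two-sided ideals of $U_a$ to the submodules of $M(a)$
\cite{Jos79,BG80}.
\item[(F3)] For regular dominant $a$, the module $M(a)$ is simple if and only if
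$a$ is strongly generic. It has length two if exactly one pair of entries is
congruent \cite[Chapters 4, 5]{Hum08}.
\item[(F4)] The algebra $\gr U_a$ is the coordinate ring of the nilpotent cone,
and is a domain \cite{Kos63}.
\end{enumerate}

\subsection{Admissible representations and nilpotent orbits}
The main theorem of \cite{Ara16} says that $L(a)$ is admissible if and only if its
highest weight, extended to level $k$, is regular dominant for the affine algebra
and has integral root system isomorphic to that of the vacuum weight. The real
root $\epsilon_i-\epsilon_j+m\delta$ pairs with the $\rho$-shifted weight to give
$a_i-a_j+m\kappa$. So in coordinates the theorem reads as follows.

\begin{Th}[\cite{Ara16}]\label{Th:Arakawa}
The module $L(a)$ is admissible if and only if, for all $i\neq j$,
\begin{equation}\label{eq:adm}
 q(a_i-a_j)\in\Z\quad\text{and}\quad a_i-a_j+m\kappa\notin\Z_{\leq0},
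\end{equation}
where $m$ runs over $\Z_{\geq0}$ if $i<j$ and over $\Z_{\geq1}$ if $i>j$.
\end{Th}

Call a row \emph{admissible} if some permutation of it satisfies \eqref{eq:adm}.

\begin{Lem}\label{Lem:rows}
A row is admissible if and only if it can be ordered so that
\begin{equation}\label{eq:rows}
 a_i-a_{i+1}=\lam_i+1-\kappa\eta_i,\qquad \lam_i,\eta_i\in\Z_{\geq0},\quad
 \sum\lam_i\leq p-n,\quad \sum\eta_i\leq q-1 .
\end{equation}
Any chosen congruence class of entries can be placed last. The row is strongly
generic if and only if all $\eta_i\geq1$.
\end{Lem}
\begin{proof}
Under either condition all $q(a_i-a_j)$ are integers. Fix an entry $a_l$ and write
$a_i=a_l+b_i-\kappa c_i$ with integers $b_i$ and $0\leq c_i<q$. Then
$a_i-a_j+m\kappa$ is an integer exactly when $q$ divides $m-c_i+c_j$. Its least
integer value in \eqref{eq:adm} is $b_i-b_j$ if $c_i>c_j$, or if $c_i=c_j$ and
$i<j$; otherwise it is $b_i-b_j+p$. Sort the entries by decreasing $c_i$, keeping
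the order of ties. Then \eqref{eq:adm} becomes $b_1>\dots>b_n>b_1-p$, which is
\eqref{eq:rows} with $\lam_i=b_i-b_{i+1}-1$ and $\eta_i=c_i-c_{i+1}$. The last two
assertions hold because $c_l=0$, and $a_i\equiv a_j$ if and only if $c_i=c_j$.
\end{proof}

Let $a$ be regular dominant. By (F2), $U_a$ has a unique maximal ideal $J_a$, and
$J_aM(a)\ne M(a)$. Hence $J_a$ is the annihilator of $L(a)$. By (F3),
\begin{equation}\label{eq:simple}
 J_a=0\iff a\text{ is strongly generic}.
\end{equation}

\begin{Pro}\label{Pro:criterion}
A simple module $M$ with top row $a$ is admissible if and only if $a$ is admissible
and $J_aM=0$. It is admissible and in the principal orbit if and only if $a$ is
admissible and strongly generic.
\end{Pro}
\begin{proof}
Admissibility depends only on the annihilator, and rows satisfying \eqref{eq:adm}
are regular dominant. So the first claim follows from (F1) and
Theorem \ref{Th:Arakawa}. By (F4), the only ideal of $U_a$ whose associated variety
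is the whole nilpotent cone is zero. Now apply \eqref{eq:simple}.
\end{proof}

\section{Gelfand-Tsetlin modules}
Fix $a\in\C^n$. Let $X$ be the affine space of \emph{tableaux}
$v=(v_{ri})_{1\leq i\leq r\leq n}$ with top row $v_{ni}=a_i$. Let $\Lambda$ be the
lattice spanned by the unit vectors $\delta^{ri}$, $r<n$. The group
$G=S_1\times\dots\times S_{n-1}$ permutes the entries within the lower rows. Put
$R=\C[X]^G$.

The Gelfand-Tsetlin subalgebra $\Gamma\subset U$ is generated by the centers of
$U(\gl_1)\subset\dots\subset U(\gl_n)$. Identify the center of $U(\gl_r)$ with the
symmetric polynomials in the $r$-th row by means of the characters
$\chi_{(v_{r1},\dots,v_{rr})}$. This gives a homomorphism $R\to U_a$ onto the image
of $\Gamma$. A simple $U_a$-module is a \emph{Gelfand-Tsetlin module} if $R$ acts
on it locally finitely. Its \emph{support} is the set of $v$ such that the
character $\gamma\mapsto\gamma(v)$ of $R$ has an eigenvector in it.

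\subsection{Generic Gelfand-Tsetlin modules}
A tableau is \emph{generic} if no row below the top contains two congruent
entries, and \emph{singular} otherwise.

\begin{Th}[{\cite[\S2.3]{DFO94}}]\label{Th:formulas}
For generic $v$, the space $V(v)$ with basis $T(w)$, $w\in v+\Lambda$, is a
$U_a$-module in which $\gamma T(w)=\gamma(w)T(w)$ for $\gamma\in R$, and
\begin{equation}\label{eq:GT}
\begin{split}
 E_{r,r+1}T(w)&=-\sum_{i=1}^r
 \frac{\prod_{j}(w_{ri}-w_{r+1,j})}{\prod_{j\neq i}(w_{ri}-w_{rj})}\,T(w+\delta^{ri}),\\
 E_{r+1,r}T(w)&=\sum_{i=1}^r
 \frac{\prod_{j}(w_{ri}-w_{r-1,j})}{\prod_{j\neq i}(w_{ri}-w_{rj})}\,T(w-\delta^{ri}).
\end{split}
\end{equation}
\end{Th}

In particular $R\to U_a$ is injective, and we regard $R$ as a subalgebra.

An \emph{inversion} of $w$ is a pair of positions with $w_{r-1,j}>w_{ri}$. A
\emph{chamber} consists of all tableaux in a coset of $\Lambda$ having the same
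inversions as a given one. A \emph{step} $w\to w\pm\delta^{ri}$ is \emph{free} if it
creates no new inversion. Equivalently, its numerator in \eqref{eq:GT} is nonzero.

\begin{Lem}\label{Lem:connected}
Any two tableaux of a chamber, generic or not, are joined by steps inside the
chamber. These steps are free in both directions.
\end{Lem}
\begin{proof}
The chamber is cut out of its coset by inequalities $w_{r-1,j}\leq w_{ri}$ and
$w_{ri}<w_{r-1,j}$, so it is closed under entrywise maximum. Thus it suffices to
join $v$ to $w\neq v$ when $v\leq w$ entrywise. Among the entries of $v$ that differ
from those of $w$, choose one with largest real part, breaking ties in favour of a
higher row. Raise it by $1$. If an inequality broke, its other side would be an
equal entry in a higher row, or an entry larger by $1$. By our choice that entry
is the same in $v$ and $w$, so $w$ would violate the inequality too. Hence we stay
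in the chamber, and can repeat until we reach $w$.
\end{proof}

Suppose a module has a basis $(e_v)$ such that every submodule is spanned by a part
of it. Write $v\reach w$ if $e_w\in Ue_v$, and call the equivalence classes of this
preorder \emph{classes}. Submodules correspond to subsets closed under $\reach$.
So the simple subquotients are the modules $L(C)$, where $C$ is a class: $L(C)$ has
basis $e_v$, $v\in C$, and the action is obtained by dropping all terms outside
$C$.

\begin{Co}[cf.\ \cite{FGR15}]\label{Co:chambers}
For generic $v$, the simple subquotients of $V(v)$ are the $L(C)$ with $C$ a
chamber in $v+\Lambda$. Two generic chambers give isomorphic modules if and only
if they are $G$-conjugate.
\end{Co}
\begin{proof}
The algebra $R$ separates the vectors $e_w=T(w)$. So submodules are spanned by
tableaux, and $\reach$ is generated by the free steps. A closed path of free steps
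keeps the set of inversions constant, so by Lemma \ref{Lem:connected} the classes
are the chambers. Finally, \eqref{eq:GT} is $G$-equivariant and $L(C)$ has support
$GC$.
\end{proof}

\subsection{Tableaux as distributions}
For $u\in U_a$ there are rational functions $u_\mu$ on $X$, almost all zero, such
that $uT(w)=\sum_{\mu\in\Lambda}u_\mu(w)T(w+\mu)$ for all generic $w$. Since generic
tableaux are dense,
\[
 (f\cdot u)(w)=\sum_{\mu\in\Lambda}u_\mu(w)f(w+\mu)
\]
is a right action of $U_a$ on meromorphic functions. The subalgebra $R$ acts by
multiplication.

This action preserves $R$ and the ring $\mathcal{O}$ of $G$-invariant entire
functions. Indeed, let $f\in\mathcal O$ and let $u$ be $E_{r,r+1}$ or $E_{r+1,r}$.
Then $f\cdot u$ is invariant. Its product with the Vandermonde determinant of the
$r$-th row is entire and alternating in that row, hence divisible by this
determinant. The same argument applies to polynomials. It also shows that
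$f\cdot u$ vanishes to any prescribed order at $w$ if $f$ vanishes to high enough
order at the points $w\pm\delta^{ri}$.

For any $v\in X$, let $D(v)$ be the span of the functionals on $\mathcal O$ which
evaluate a partial derivative, of any order, at a point of $v+\Lambda$. By the last
remark, $D(v)$ is a left $U_a$-module under $(u\xi)(f)=\xi(f\cdot u)$.

For each $r<n$ take the elementary symmetric functions of
$e^{2\pi\ii w_{r1}},\dots,e^{2\pi\ii w_{rr}}$ and subtract their values at $v$. Call
the results $\varphi_{r1},\dots,\varphi_{rr}\in\mathcal O$. They are
$\Lambda$-periodic and vanish on $v+\Lambda$. Hence they act on $D(v)$ by commuting,
locally nilpotent $U_a$-endomorphisms. \emph{Define $V(v)$ to be their common
kernel.}

Let $D_j\subset D(v)$ be the submodule killed by all monomials of degree $j$ in the
$\varphi_{ri}$. The $D_j$ exhaust $D(v)$, and these monomials embed $D_{j+1}/D_j$ in
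a finite direct sum of copies of $V(v)$. Therefore
\begin{equation}\label{eq:DV}
 D(v)\text{ and }V(v)\text{ have the same simple subquotients.}
\end{equation}

Let us compute $V(v)$ in the two cases we need. By interpolation and averaging,
finite jets of $f\in\mathcal O$ at points of finitely many distinct $G$-orbits can
be prescribed freely, subject to invariance under the stabilizers. So $V(v)$ is a
direct sum over the orbits $Gw$, $w\in v+\Lambda$. The summand at $w$ is dual to the
ring of stabilizer-invariant power series at $w$ modulo the $\varphi_{ri}$.

If $v$ is generic, the $\varphi_{ri}$ are local coordinates at $w$. The summand is
spanned by $T(w)\colon f\mapsto f(w)$, and we recover the module of
Theorem \ref{Th:formulas}.

Suppose the only congruence within the lower rows is $v_{21}\equiv v_{22}$. Let
$\sigma$ and $\tau$ be the sum and the difference of the increments of these two
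entries at $w$. Up to nonzero constants,
$\varphi_{21}=e^{\pi\ii\sigma}\cos\pi\tau-1$ and $\varphi_{22}=e^{2\pi\ii\sigma}-1$.
They generate the ideal $(\sigma,\tau^2)$. If $w_{21}\neq w_{22}$, the summand thus
has a basis consisting of $T(w)$ and the \emph{derivative tableau}
\[
 \DT(w)\colon f\mapsto(\partial f)(w),\qquad
 \partial=\partial/\partial w_{21}-\partial/\partial w_{22}.
\]
If $w_{21}=w_{22}$, invariant series are even in $\tau$, so $\DT(w)=0$ and only
$T(w)$ remains. Up to a factor $2$ in $\DT$, this is the module of \cite{FGR16}
used in \cite{AFR17}.

\subsection{Completeness}

\begin{Th}\label{Th:complete}
Suppose that $U_a$ acts faithfully on $R$. Then a simple $U_a$-module $L$ with $v$
in its support is a subquotient of $V(v)$.
\end{Th}
\begin{proof}
Let $\sm\subset R$ be the maximal ideal of $v$, and let $0\neq\ell\in L$ be killed by
$\sm$. The set $S=\Lambda\cap(Gv-Gv)$ is finite and $G$-stable. Consider the right
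$R$-module
\[
 A=\{u\in U_a\mid u_\mu=0\text{ for all }\mu\notin S\}.
\]
The vectors $(f(w+\mu))_{\mu\in S}$, $f\in R$, span a finite dimensional space over
$\C(X)$. Choose $f_1,\dots,f_s$ whose vectors span it. By faithfulness, the
$R$-linear map $u\mapsto(f_1\cdot u,\dots,f_s\cdot u)$ embeds $A$ in $R^s$. By the
Artin-Rees lemma, $A\cap\sm^NR^s\subset A\sm$ for some $N$. Put
\[
 I=\{u\in U_a\mid f\cdot u\in\sm^N\text{ for all }f\in R\}.
\]
This is a left ideal and a right $R$-module, and
\begin{equation}\label{eq:AR}
 (A\cap I)\,\ell\subset A\sm\,\ell=0 .
\end{equation}

We claim that $I\ell=0$. If not, then $u\ell=\ell$ for some $u\in I$, since $L$ is
simple. Choose a finite $G$-stable set $Z\subset\Lambda\setminus S$ such that
$u_\mu=0$ for $\mu\notin S\cup Z$. For $\mu\in Z$ we have $v+\mu\notin Gv$, so there
is $\gamma\in R$ with $\gamma(v)\neq\gamma(v+\mu)$ for all $\mu\in Z$. The polynomial
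\[
 \Phi(w,w')=\prod_{\mu\in Z}\bigl(\gamma(w')-\gamma(w+\mu)\bigr)
\]
is $G$-invariant in each argument. Write it as $\sum_ih_i(w)g_i(w')$ with
$g_i,h_i\in R$, and put $u'=\sum_ig_iuh_i\in I$. Then
$u'_\mu(w)=\Phi(w,w+\mu)u_\mu(w)$, so $u'\in A$. But
$u'\ell=\Phi(v,v)\ell\neq0$, contradicting \eqref{eq:AR}.

Thus $L$ is a quotient of $U_a/I$. There is $N'$ such that every $f\in R$ vanishing
to order $N'$ at $v$, and hence on $Gv$, lies in $\sm^N\C[X]$. Averaging over $G$
gives $f\in\sm^N$. So $I$ contains the common annihilator of the finitely many
derivatives of order less than $N'$ at $v$, viewed as elements of $D(v)$. Hence
$U_a/I$ is a subquotient of a finite direct sum of copies of $D(v)$. Now apply
\eqref{eq:DV}.
\end{proof}

\section{Admissible generic modules in the principal orbit}

\begin{Th}\label{Th:generic}
Every simple module with strongly generic top row $a$ has annihilator
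$U\ker\chi_a$. The simple admissible Gelfand-Tsetlin modules in the principal
orbit are exactly the simple subquotients of the modules $V(v)$ whose top row has
the form \eqref{eq:rows} with all $\eta_i\geq1$. Those with a generic tableau in
their support are the modules $L(C)$, with $C$ a generic chamber, and they are
classified by $C$ up to permutations within the rows.
\end{Th}
\begin{proof}
By \eqref{eq:simple} the algebra $U_a$ is simple. So it acts faithfully on every
nonzero module, and in particular on $R$. Apply Proposition \ref{Pro:criterion},
Theorem \ref{Th:complete} and Corollary \ref{Co:chambers}.
\end{proof}

This contains the results of \cite[\S4]{AFR17}, where $\eta_i$ is written
$\mu_i+1$.

\section{Classification of admissible Gelfand-Tsetlin $\mf{sl}_3$-modules}
Let $n=3$. By Lemma \ref{Lem:rows} there are three kinds of admissible top rows.
\begin{itemize}
\item $\eta_1=\eta_2=0$. Then $L(a)$ is finite dimensional, and it is the only
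simple module over $U_a/J_a=\End L(a)$.
\item $\eta_1\geq1$, $\eta_2=0$. Then $J_a$ is nonzero and has infinite codimension.
Since $\mf{sl}_3$ has just three nilpotent orbits, the simple admissible modules
are in the minimal one.
\item $\eta_1,\eta_2\geq1$. This is the principal orbit, and requires $q\geq3$.
\end{itemize}
We write a tableau as $v=(x,y,z)=(v_{21},v_{22},v_{11})$ and put $v^*=(y,x,z)$. It is
\emph{critical} if $x=y$.

\subsection{Singular modules}
Let $a$ be any row with distinct entries, so that $P(s)=\prod_i(s-a_i)$ has simple
roots. Fix a coset of $\Lambda$ on which $x\equiv y$. Its tableaux module has the
basis
\[
 e_v=T(v)\quad(x\leq y),\qquad e_v=\DT(v)\quad(x>y).
\]
Let $v^\flat$ be $v$ with its middle row put in increasing order, so that
$T(v)=e_{v^\flat}$. For $x>y$ and $\gamma\in R$ we have
\begin{equation}\label{eq:jordan}
 \gamma e_v=\gamma(v)e_v+(\partial\gamma)(v)e_{v^*},
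\end{equation}
and $(\partial\gamma)(v)\neq0$ for $\gamma=(x-y)^2$. So the only $R$-stable line in
the generalized eigenspace $\C e_v+\C e_{v^*}$ is $\C e_{v^*}$. It follows that every
submodule is spanned by a part of the basis. It remains to find the classes.

A \emph{jump} is a move $v\to w^\flat$, where $v$ satisfies $x\geq y$ and $w$ is $v$
or one step away from $v$. The move $(x,x,x)\to(x,x,x+1)$ is excluded.

\begin{Lem}\label{Lem:moves}
The preorder $\reach$ is generated by free steps and jumps.
\end{Lem}
\begin{proof}
We list the basis vectors occurring in the images of $e_v$ under $R$ and
$E_{12},E_{21},E_{23},E_{32}$. By \eqref{eq:jordan}, $R$ contributes the jumps
$v\to v^\flat$. Let $c$ denote the coefficient in \eqref{eq:GT} of a step $v\to w$.

If $x<y$, the step contributes $c(v)e_w$. This gives exactly the free steps.

If $x>y$, it contributes
\begin{equation}\label{eq:der}
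 c(v)\,\DT(w)+(\partial c)(v)\,e_{w^\flat},
\end{equation}
so only free steps and jumps occur. All of them are reached. If $c(v)\neq0$, then
$e_w$ occurs in \eqref{eq:der} or, for critical $w$, in the image of
$T(v)\in Re_v$. Hence $v\reach w\reach w^\flat$. If $c(v)=0$, then
$(\partial c)(v)\neq0$, because for $x\ne y$ the numerators $P(x)$, $P(y)$, $x-z$,
$y-z$, $(z-x)(z-y)$ have only simple zeros in the direction $\partial$.

If $x=y$, then $E_{12}$ and $E_{21}$ act by \eqref{eq:GT}, giving every step in $z$
except the excluded one. Passing to the limit in \eqref{eq:GT} gives
\begin{align*}
 E_{23}e_v&=-P'(x)\,e_{(x,x+1,z)}-P(x)\,e_{(x+1,x,z)},\\
 E_{32}e_v&=e_{(x-1,x,z)}-(x-z)\,e_{(x,x-1,z)}.
\end{align*}
In each line the first term is a jump, and the second is present exactly when its
step is free. The jump to $(x,x+1,z)$ is always reached, directly or through
$(x+1,x,z)$, since $P$ and $P'$ have no common root.
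\end{proof}

For $s\in\{x,y\}$, let $\alpha(s)$ be the number of $i$ with $s>a_i$. Let
$\beta(s)=1$ if $z>s$, and $\beta(s)=0$ otherwise. These four numbers determine the
chamber of $v$ in its coset, and their sum is the number of inversions. Define the
\emph{type} of $v$ to be the pair $(\alpha(x),\beta(y))$, and put
\[
 d(v)=\bigl(\alpha(y)-\alpha(x)\bigr)+\bigl(\beta(x)-\beta(y)\bigr).
\]
Both brackets are $\geq0$ if $x\leq y$, and both are $\leq0$ if $x\geq y$. Also
$d(v^*)=-d(v)$.

\begin{Pro}\label{Pro:classes}
The classes of a singular coset are
\begin{enumerate}
\item[(a)] the chambers on which $|d|\geq2$;
\item[(b)] for each type that occurs, the set of tableaux of that type with
$|d|\leq1$.
\end{enumerate}
Each class of kind {\rm(b)} contains a critical tableau. The only isomorphisms
between modules of distinct classes are $L(C)\cong L(C^*)$ for $C$ of kind
{\rm(a)}.
\end{Pro}
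\begin{proof}
First, no move increases either component of the type. This is clear for free
steps. For a jump $v\to w^\flat$, the type of $v$ is $(\max\alpha,\max\beta)$, taken
over its middle row, while that of $w^\flat$ is $(\min\alpha,\min\beta)$. If $z$ is
unchanged, one middle entry keeps both its $\alpha$ and its $\beta$, which suffices.
Lowering $z$ increases nothing. If $z$ is raised, use that $z+1>x\geq y$ implies
$z>y$, except in the excluded case $x=y=z$.

So the type is constant along a closed path, and there $d$ differs from the number
of inversions by a constant. A free step on the path does not increase $d$. A jump
leads from $d\leq0$ to $d\geq0$ and adds at most one inversion, so $|d|\leq1$ at both
of its ends. Hence a closed path containing a jump stays in $|d|\leq1$. A closed
path without jumps stays in one chamber. With Lemma \ref{Lem:connected}, this shows
that the sets (a) are classes and that every other class lies in a set (b).

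For a given type, the tableaux with $d=0$ form one chamber. It is stable under $*$
and contains critical tableaux. So it remains to join each chamber with $|d|=1$ to
a tableau with $d=0$ by a closed path. If $\alpha(x)\neq\alpha(y)$, the chamber
contains $(a_i,a_i+1,z)$ or $(a_i+1,a_i,z)$ for some $i$ and some $z$ with $|z|$
large. Then use
\[
 (a_i,a_i+1,z)\rightleftarrows(a_i,a_i,z),\qquad
 (a_i+1,a_i+1,z)\rightleftarrows(a_i+1,a_i,z),
\]
where the arrows to the right are free steps and those to the left are jumps. If
$\alpha(x)=\alpha(y)$, write $\{x,y\}=\{r,s\}$ with $r<s$. The chamber contains
$(r,s,r+1)$ or $(s,r,s)$, and we use
\begin{gather*}
 (r,s,r+1)\xrightarrow{\text{free}}(r,s,r)\sim(s,r,r)
 \xrightarrow{\text{jump}}(r,s,r+1),\\
 (s,r,s)\xrightarrow{\text{jump}}(r,s,s+1)\sim(s,r,s+1)
 \xrightarrow{\text{free}}(s,r,s).
\end{gather*}
Here $\sim$ joins two tableaux of one chamber with $d=0$.

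Let $C$ be of kind (a), with $x>y$ on $C$. The second terms of \eqref{eq:jordan} and
\eqref{eq:der} are dropped in $L(C)$, so $e_v\mapsto e_{v^*}$ is an isomorphism onto
$L(C^*)$. Finally, for any class $C$ the support of $L(C)$ is $C\cup C^*$. It
determines a chamber up to $*$, and a critical tableau lies in the support of only
one class. So there are no other isomorphisms.
\end{proof}

\begin{Rem}
For an integral coset with regular integral top row, the proposition gives $8$
classes of kind (b) and $12$ pairs of kind (a). This agrees with the count of $20$
simple modules in \cite{SW20}.
\end{Rem}

\subsection{Weights}\label{ss:weights}
Up to additive constants, $E_{11},E_{22},E_{33}$ act on $e_v$ by $z$, $x+y-z$,
$-x-y$. So the weight spaces of $L(C)$ correspond to the intersections of $C$ with
the \emph{weight lines}, on which $z$ and $x+y$ are constant.

Let $\{i,j,l\}=\{1,2,3\}$, and let $\mf{s}_{ij}\cong\mf{sl}_2$ be generated by
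$E_{ij}$ and $E_{ji}$. Suppose the eigenvalues of $E_{ll}$ on a simple weight module
are bounded on one side. The extreme eigenspace is then killed by the nilradical of
one of the two opposite parabolic subalgebras attached to $\mf{s}_{ij}$, according
to the side. It is simple over the Levi factor by the PBW theorem, and the module is
the simple quotient of the module induced from it. We call such a module
\emph{$\mf{s}_{ij}$-induced}. Conversely, every non-cuspidal module has such a bound.

If two of the $E_{ll}$ are bounded on one side, then, the sum of all three being
constant, some $E_{ii}$ is bounded above and another $E_{jj}$ below. Maximizing
$E_{ii}$ and then minimizing $E_{jj}$ gives a highest weight vector for some Borel
subalgebra.

\subsection{Minimal orbit}
Here the top row is $a=(c,b,b-t)$ with
\begin{equation}\label{eq:min}
 t=\lam_2+1,\quad c-b=\lam_1+1-\kappa\eta,\quad
 \lam_1+\lam_2\leq p-3,\quad 1\leq\eta\leq q-1,
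\end{equation}
where $\lam_1,\lam_2,\eta\in\Z_{\geq0}$. Since $c\not\equiv b$, the unordered row
determines $\lam_1,\lam_2,\eta$. The \emph{strip} is the set of tableaux with
$b-t<x\leq b$. It is a union of classes, because $\alpha(x)$ is constant on each
generic or singular class. Put
\[
 Q(s)=(s-b)(s-b+1)\cdots(s-b+t-1),\qquad \Delta=Q(x)Q(y)\in R .
\]

\begin{Lem}\label{Lem:Delta}
The element $\Delta$ kills $L(C)$ if and only if $L(C)$ is isomorphic to the module
of a class in the strip. Moreover, $\Delta$ generates $J_a$, and $U_a$ acts
faithfully on $R$.
\end{Lem}
\begin{proof}
Let $C$ lie in the strip and let $v\in C$. Then $\Delta e_v=0$, unless $x>y$, in
which case $\Delta e_v=Q'(x)Q(y)e_{v^*}$ by \eqref{eq:jordan}. Either $Q(y)=0$, or
$v^*$ is outside the strip and the term is dropped. So $\Delta L(C)=0$.

Conversely, let $\Delta L(C)=0$. For each $v\in C$, one of $v,v^*$ is in the strip.
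If $C$ is generic or of kind (a), then $C$ or $C^*$ lies in the strip, and
$L(C)\cong L(C^*)$. If $C$ is of kind (b), take $v$ critical to see that $C$ lies in
the strip.

Thus $\Delta$ generates a proper nonzero ideal of $U_a$. By (F2) and (F3), $J_a$ is
the only such ideal. So every nonzero ideal contains $\Delta$, which does not kill
$R$.
\end{proof}

In the tables below, $y\lessgtr c$ stands for a choice of one of the conditions
$y\leq c$ and $y>c$. The last column gives the names used in
\cite[\S5]{AFR17}, up to interchanging $x$ and $y$ in generic cosets.

\begin{Th}\label{Th:min}
The simple admissible Gelfand-Tsetlin $\mf{sl}_3$-modules in the minimal orbit are,
without repetition, the modules $L(C)$ where the top row is as in \eqref{eq:min} and
$C$ is a class in the strip. On a coset with $x\equiv b$, these classes are the
following subsets of the strip.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
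\begin{tabular}{l|l|l|l}
coset & classes & modules & names\\ \hline
$y\equiv z\equiv c$ & $y\lessgtr c$ and $z\lessgtr y$ & highest weight & $L_1$--$L_4$\\
$y\equiv c$;\ \ $z\not\equiv b,c$ & $y\lessgtr c$ & $\mf{s}_{12}$-induced & $L_5,L_6$\\
$y\not\equiv b,c$;\ \ $z\not\equiv b,y$ & whole strip & cuspidal & $L_7$\\
$y\not\equiv b,c$;\ \ $z\equiv y$ & $z\lessgtr y$ & $\mf{s}_{13}$-induced & $L_8,L_9$\\
$y\equiv c$;\ \ $z\equiv b$ & $y\lessgtr c$ and $z\lessgtr x$ & highest weight & $L_{10}$--$L_{13}$\\
$y\not\equiv b,c$;\ \ $z\equiv b$ & $z\lessgtr x$ & $\mf{s}_{23}$-induced & $L_{14},L_{15}$\\
$y\equiv z\equiv b$ & $K_-$,\ \ $K_+$, & highest weight & $L_{16}$--$L_{19}$\\
 & $\{z\leq y\}\setminus K_+$,\ \ $\{z>y\}\setminus K_-$ & & \\
$y\equiv b$;\ \ $z\not\equiv b$ & whole strip & cuspidal & $L_{20}$
\end{tabular}
\end{center}
Here $K_-=\{y\leq b-t,\ y<z\leq x\}$ and $K_+=\{y>b,\ x<z\leq y\}$. All weight
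multiplicities are at most $t$, and they equal $t$ for the cuspidal modules.
\end{Th}
\begin{proof}
Proposition \ref{Pro:criterion}, Lemma \ref{Lem:Delta} and Theorem \ref{Th:complete}
show that the modules in question are the $L(C)$ with $C$ in the strip. If $v$ and
$v^*$ both lie in the strip, then $v$ is singular and $|d(v)|\leq1$. So there are no
repetitions, by Corollary \ref{Co:chambers} and Proposition \ref{Pro:classes}.

For $y\not\equiv b$ the classes are the chambers. These give the first six cases.
For $y\equiv b$ we have $\alpha(x)=1$ in the strip and $\alpha(y)\in\{0,1,2\}$. Hence
$|d|\geq2$ exactly when both brackets in $d$ are nonzero, that is, on $K_-$ and
$K_+$. The type records only whether $z>y$. Proposition \ref{Pro:classes} now gives
the last two cases.

Each weight line of the coset meets the strip in $t$ points. As $x$ is bounded, the
weight is $(z,\,y-z,\,-y)$ up to a bounded error. The third column follows from
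\S\ref{ss:weights}; note that $z\leq b$ on $\{z\leq y\}\setminus K_+$ and $z>b-t$ on
$\{z>y\}\setminus K_-$.
\end{proof}

\subsection{Principal orbit}

\begin{Th}\label{Th:prin}
The simple admissible Gelfand-Tsetlin $\mf{sl}_3$-modules in the principal orbit
have top row \eqref{eq:rows} with $\eta_1,\eta_2\geq1$. For each such row they are,
without repetition, the modules $L(C)$ where $C$ is a generic chamber, taken up to
$*$, or one of the following singular classes.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
coset, with $x\equiv y$ & classes & modules & names\\ \hline
$x\equiv a_i$;\ \ $z\equiv x$ & $\{x\leq a_i,\ z\leq y\}\setminus K$ & $\mf{s}_{23}$-induced & $L_1$\\
 & $\{x>a_i,\ z>y\}\setminus K^*$ & $\mf{s}_{23}$-induced & $L_2$\\
 & $\{x\leq a_i,\ z>y\}$ & $\mf{s}_{13}$-induced & $L_3$\\
 & $\{x>a_i,\ z\leq y\}$ & $\mf{s}_{13}$-induced & $L_4$\\
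 & $K=\{x\leq a_i<y,\ x<z\leq y\}$ & cuspidal & $L_5$\\
$x\equiv a_i$;\ \ $z\not\equiv x$ & $x\lessgtr a_i$ & cuspidal & $L_6,L_7$\\
$x\not\equiv a_1,a_2,a_3$;\ \ $z\equiv x$ & $z\lessgtr y$ & cuspidal & $L_8,L_9$\\
$x\not\equiv a_1,a_2,a_3$;\ \ $z\not\equiv x$ & whole coset & cuspidal & $L_{10}$
\end{tabular}
\end{center}
Here $i\in\{1,2,3\}$. The induced modules in the table have finite, unbounded weight
multiplicities. The cuspidal ones have infinite multiplicities.
\end{Th}
\begin{proof}
Apply Theorem \ref{Th:generic} and Proposition \ref{Pro:classes}. Now $\alpha$ takes
only the values $0$ and $1$. So $|d|\geq2$ only on $K$ and $K^*$, which give
isomorphic modules, and the other classes are indexed by their types.

On the first four classes we have $z\leq a_i$, $z>a_i$, $x+y-z<a_i$ and
$x+y-z>a_i$, respectively. By \S\ref{ss:weights} the modules are induced as stated,
so their multiplicities are finite by the PBW theorem. Each of these classes
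contains arbitrarily long segments of weight lines, centered at its critical
tableaux. Each of the other classes contains a half of every weight line of its
coset.
\end{proof}

\begin{Co}\label{Co:finite}
The simple admissible weight $\mf{sl}_3$-modules with finite dimensional weight
spaces are the finite dimensional modules $L(a)$ with $a$ as in \eqref{eq:rows} and
$\eta_1=\eta_2=0$, the modules of Theorem \ref{Th:min}, and the non-cuspidal modules
of Theorem \ref{Th:prin}. They are the top spaces of the simple positive energy weight
$V_k(\mf{sl}_3)$-modules with finite dimensional weight spaces.
\end{Co}
\begin{proof}
Such a module is a Gelfand-Tsetlin module, since $\Gamma$ preserves weight spaces.
Non-cuspidal modules have finite multiplicities by the PBW theorem. It remains to
see that a generic chamber in Theorem \ref{Th:prin} with finite multiplicities is
not cuspidal. Up to $*$, we may assume $z\not\equiv y$. The chamber is then defined
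by at most three inequalities. Up to constants, they compare $x$ with $0$, with
$x+y$ and with $z$. If the chamber meets a weight line in a finite nonempty set, one
of them bounds $x$ above and another bounds it below. Together they bound one of
$x+y$, $z$, $x+y-z$ on one side.

For the last claim, each conformal weight space of a simple positive energy module
is a quotient of the tensor product of the top space with a finite dimensional
$\g$-module.
\end{proof}

\begin{Rem}\label{Rem:lists}
The tables differ from the lists in the arXiv version of \cite{AFR17} in two
details. First, for $L_7,L_{20}$ in the minimal orbit and $L_6,L_7$ in the principal
orbit, $z$ may be congruent to a top entry that is not congruent to $x$ or $y$. The
parameter conditions there leave out these values. Second, in the second system of
inequalities for $L_{20}$, the condition $-t<n\leq0$ should read $-t<m\leq0$.
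\end{Rem}

\section{Admissible induced $\mf{sl}_n$-modules}
Let $B\subset\{1,\dots,n\}$ be an interval of size $r\geq2$. Let
$\mf{p}=\mf{l}\oplus\mf{m}\subset\gl_n$ be the block upper triangular subalgebra with
one block $B$ and all other blocks of size one. Every parabolic subalgebra whose
Levi factor has derived algebra $\mf{sl}_r$ is conjugate to such a $\mf p$.

The Harish-Chandra isomorphism, normalized as in \S\ref{ss:notation}, identifies the
center $Z(\mf l)$ of $U(\mf l)$ with the polynomials in a row $a$ that are symmetric
in the entries indexed by $B$. Here $E_{ii}=a_i+i-1$ for $i\notin B$. On vectors
killed by $\mf m$, the center of $U$ acts through the fully symmetric polynomials in
$Z(\mf l)$. So a simple $\mf l$-module $N$ determines a row $a$, which is the top row
of $M(N)=U\otimes_{U(\mf p)}N$.

\begin{Lem}\label{Lem:induced}
If the row of $N$ is strongly generic, then $M(N)$ is simple.
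\end{Lem}
\begin{proof}
Choose a combination $h$ of the $E_{ii}$, $i\notin B$, with positive integer
eigenvalues on $\mf m$. It is diagonalizable on $M(N)$, with top eigenspace
$1\otimes N$. The top $h$-eigenspace of a nonzero submodule is killed by $\mf m$.
The algebra $Z(\mf l)$ is finite over the symmetric polynomials, so it has an
eigenvector there, whose row $a'$ is a permutation of $a$. For $i\notin B$, all
eigenvalues of $E_{ii}$ on $M(N)$ are congruent to $a_i$. Hence $a'_i\equiv a_i$,
which forces $a'_i=a_i$. So the eigenvector has the top $h$-eigenvalue. It lies in
$1\otimes N$ and therefore generates $M(N)$.
\end{proof}

\begin{Th}\label{Th:induced}
Let $N$ be a simple $\mf l$-module with row $a$. The simple quotient of $M(N)$ is
admissible and in the principal orbit if and only if $a$ is a permutation of a row
\eqref{eq:rows} with all $\eta_i\geq1$. In that case the following hold.
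\begin{enumerate}
\item[(i)] The module $M(N)$ is simple and determines $N$.
\item[(ii)] As an $\mf{sl}_r$-module, $N$ is admissible of level $\kappa-r$ and is in
the principal orbit. For $r=2,3$, the Gelfand-Tsetlin modules $N$ are thus given by
Theorems \ref{Th:generic} and \ref{Th:prin}.
\item[(iii)] Let $B=\{1,\dots,r\}$ and let $u$ be a tableau in the support of the
$\gl_r$-module $N$. Extend it to a tableau $v$ with $s$-th row $(a_1,\dots,a_s)$ for
$s\geq r$. Then $M(N)$ is a subquotient of $V(v)$. If $u$ is generic, as it always
is for $r=2$, then $M(N)\cong L(C)$ for the generic chamber $C$ containing $v$.
\end{enumerate}
\end{Th}
\begin{proof}
The criterion is Proposition \ref{Pro:criterion} with Lemma \ref{Lem:rows}. Part (i)
follows from Lemma \ref{Lem:induced}, since $N$ is the top $h$-eigenspace.
Condition \eqref{eq:adm} and strong genericity both pass to subrows, so
Proposition \ref{Pro:criterion} for $\mf{sl}_r$ gives (ii). In (iii), the space
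$1\otimes N$ is killed by $\mf m\cap\gl_s$ for $s\geq r$. So the center of
$U(\gl_s)$ acts on it by $\chi_{(a_1,\dots,a_s)}$, and $v$ is in the support of
$M(N)$. Since $U_a$ is simple, Theorem \ref{Th:complete} applies. The last assertion
follows from Corollary \ref{Co:chambers}.
\end{proof}

\begin{Rem}\label{Rem:order}
For $B=\{1,\dots,r\}$ and $r=2,3$, these are the modules $M(N,v_{r+1},\dots,v_n)$ of
\cite[\S6]{AFR17}. The completeness assertions there must be read with permutations
of the row allowed. For example, let $n=4$, $r=2$, and let $a$ satisfy
\eqref{eq:rows} with all $\eta_i\geq1$. Then the row $(a_1,a_3,a_2,a_4)$ occurs in
Theorem \ref{Th:induced}. It does not have the form \eqref{eq:rows} for either order
of its first two entries, since that form fixes the cyclic order of the residues
$c_i$ modulo $q$ from the proof of Lemma \ref{Lem:rows}.
\end{Rem}

\end{document}
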